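\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Liquid drops in hyperbolic space]{Horospherical convexity of liquid drops\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almgren asked whether a set that minimizes surface energy plus a convex potential energy at fixed volume must be convex. We settle the counterpart of this question for the perimeter of hyperbolic space. In every dimension and for every volume, all minimizers in a horospherically convex potential are horospherically convex. The same holds for isoperimetric regions inside a horospherically convex container. The proof rests on a rearrangement that turns an arbitrary set into a convex one and strictly decreases its perimeter. For smooth potentials, a full rank theorem shows that the minimizers are strictly horospherically convex.
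\end{abstract}

\maketitle

\section{Introduction}

The equilibrium shape of a liquid drop of volume $v$ in a potential $g$ solves the variational problem
\begin{equation}\label{problem}
\min\Big\{P(E)+\int_E g\,dV~:~V(E)=v\Big\},
\end{equation}
where $P$ and $V$ denote perimeter and volume. A smooth solution has mean curvature $H=\lambda-g$ for some constant $\lambda$. Almgren asked whether the solutions of \eqref{problem} in $\bbR^n$, and of its anisotropic version, are convex when $g$ is convex; see \cite{McC98,FM11}. The following cases are due to McCann \cite{McC98} and De Philippis and Goldman \cite{DG22} (the plane), Figalli and Maggi \cite{FM11} (small volumes), and Caselles and Chambolle \cite{CC06} (large volumes, see also \cite{Pre26}).

\begin{thmA}
Let $g$ be a smooth, strictly convex and coercive function on $\bbR^n$. The solutions of \eqref{problem} are convex if $n=2$, or if $v$ is sufficiently small or sufficiently large.
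\end{thmA}

When $g$ is zero on a convex body $\Omega$ and $+\infty$ elsewhere, \eqref{problem} is the isoperimetric problem inside the container $\Omega$. It was studied by Stredulinsky and Ziemer \cite{SZ97} and, for large volumes, by Alter, Caselles and Chambolle \cite{ACC05}.

The difficulty lies in the volume constraint. A solution of \eqref{problem} may be unstable for $P(E)+\int_E(g-\lambda)\,dV$, so the comparison principle behind the usual concavity arguments is missing. Constant rank theorems \cite{CF85} preserve convexity along a continuous family of solutions, but they say nothing about a minimizer that does not belong to such a family.

In this paper we study \eqref{problem} in hyperbolic space $\bbH^n$, $n\geq2$. A closed set is \emph{horospherically convex} (\emph{h-convex}) if it is an intersection of horoballs. For a smooth compact domain this means that all principal curvatures are at least $1$. This is the notion of convexity adapted to the volume preserving curvature flows of \cite{CM07,ACW21}.

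Each ideal point of $\bbH^n$, placed at infinity, gives a half-space model
\[
U=\{x\in\bbR^n: y>0\},\qquad y:=x_n,\qquad \text{with metric } y^{-2}|dx|^2 .
\]
We call a lower semicontinuous function $g:\bbH^n\to[0,+\infty]$ \emph{h-convex} if $yg$ is convex, in the Euclidean sense, in every half-space model. For $g\in C^2$ this is equivalent to
\begin{equation}\label{hconvex}
\bar\nabla^2g\geq|\bar\nabla g|\,\Id,
\end{equation}
where $\bar\nabla$ is the hyperbolic connection (Lemma \ref{lem-hconvex}).

\begin{theorem}\label{thm-drop}
Let $n\geq2$, $v>0$, and let $g$ be an h-convex function on $\bbH^n$. Then every solution of \eqref{problem} with finite energy is, up to a null set, a compact h-convex body. If $g$ is finite and smooth, then the boundary of this body is smooth and its principal curvatures are greater than $1$.
\end{theorem}

Some comments on the statement are in order.
\begin{enumerate}
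\item Examples of h-convex functions are $\cosh d(\cdot,o)$, the exponential of a Busemann function, and the function equal to $0$ on an h-convex set and to $+\infty$ elsewhere. The class is closed under sums, suprema and positive multiples. Solutions of \eqref{problem} exist by the direct method whenever $g\to+\infty$ at infinity and some competitor has finite energy.

\item Geodesic convexity is not a sufficient hypothesis, even for geodesic convexity of the minimizer. Let $\Omega\subset\bbH^2$ be the geodesic convex hull of two distant discs of radius $2$, and let $v$ be their total area. The set $\Omega$ is covered by the discs and a quadrilateral, whose area is less than $2\pi$, hence less than that of one disc. So every subset of area $v$ meets both discs. If it is convex, its perimeter exceeds that of the two discs once they are far enough apart.

\item We know of no earlier convexity theorem for \eqref{problem} in $\bbH^n$ with non-radial data. We do not address uniqueness or anisotropic surface energies.
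\end{enumerate}

For containers we obtain the following statement.

\begin{theorem}\label{thm-container}
Let $\Omega\subset\bbH^n$ be a compact h-convex body and $0<v\leq V(\Omega)$. Then every subset of $\Omega$ with least perimeter among those of volume $v$ is h-convex, up to a null set. Consequently, if a bounded set $E$ of finite perimeter and positive volume is not h-convex up to a null set, then its h-convex hull contains an h-convex body with the same volume and strictly smaller perimeter.
\end{theorem}

Both theorems come from a rearrangement inequality in a single half-space model. Put $d\mu=y^{-n-1}dx$.

\begin{theorem}\label{thm-rearrangement}
Let $E\Subset U$ be a set of finite perimeter and positive volume. There is a Euclidean convex set $K\Subset U$ such that
\begin{equation}\label{order}
\int_K\psi\,d\mu\leq\int_E\psi\,d\mu
\end{equation}
for every lower semicontinuous convex $\psi:U\to\bbR\cup\{+\infty\}$, and
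\[
P(K)\leq P(E).
\]
The last inequality is strict unless $E=K$ up to a null set.
\end{theorem}

Taking $\psi=\pm y$ gives $V(K)=V(E)$, and $\psi=yg$ shows that the potential energy does not increase.

The set $K$ is of the form $\{|x|^2/2+f<0\}$, where $f$ solves a convex minimization problem similar to the log-concave projection of D\"umbgen, Samworth and Schuhmacher \cite{DSS11}. On the pieces where $f$ is affine, $K$ coincides with a ball and has the same mass and barycenter as $E$. We disintegrate Lebesgue measure along these pieces, as in the localization method of \cite{GM87,LS93}. On each piece we apply a weighted form of Gromov's transport proof of the isoperimetric inequality, using the Brenier map as in \cite{FMP10}. The interaction between different pieces is a trace of $D^2f$, and its sign follows from \eqref{order}. This last step is related in spirit to the $BV$ estimates for Wasserstein projections in \cite{DMSV16}.

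Section 2 contains preliminaries, and $K$ is constructed in Section 3. The inequality on a single piece is proved in Section 4, and the interaction term is treated in Section 5. Section 6 contains the full rank theorem. The proofs of Theorems \ref{thm-drop}--\ref{thm-rearrangement} are completed in Section 7.

\section{Preliminaries}

\subsection{Horospherical convexity}
In a half-space model,
\[
V(E)=\int_Ey^{-n}dx,\qquad P(E)=\int_{\partial^*E}y^{1-n}\,d\cH^{n-1}.
\]
Except in Section 6, the symbols $\nabla$, $\dv$, $\cH^{n-1}$ and the word ``convex'' refer to the Euclidean structure.

\begin{lemma}\label{lem-hconvex}
A closed set $\Omega\subset\bbH^n$ is h-convex if and only if it is convex in every half-space model. A nonnegative $g\in C^2(\bbH^n)$ is h-convex if and only if \eqref{hconvex} holds.
\end{lemma}

\begin{proof}
Horoballs are Euclidean balls or half-spaces, which gives one implication. Conversely, let $x\notin\Omega$ and let $b\in\Omega$ be a hyperbolically nearest point. Choose a model in which $b$ lies vertically above $x$. The open hyperbolic ball centered at $x$ with $b$ on its boundary is a Euclidean ball with top point $b$, and it misses the convex set $\Omega$. Hence $\Omega$ lies in the horoball $\{y\geq b_n\}$, which does not contain $x$.

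The second statement follows from the identity of bilinear forms
\[
y^{-1}D^2(yg)=\bar\nabla^2g+(y\,\partial_yg)\,y^{-2}|dx|^2,
\]
since any unit tangent vector at a given point equals $y\,\partial_y$ in some model.
\end{proof}

\subsection{Convex functions and $BV$ functions}\label{ss-bv}
We follow \cite{AFP00}. For $u\in BV_{\rm loc}$, let $\tilde Du$ be the diffuse part of $Du$, that is, the sum of its absolutely continuous and Cantor parts. Let $u^*$ be the precise representative. It is the mean of the two traces on the jump set, and the mollifications of $u$ converge to it $\cH^{n-1}$-a.e.

On almost every line in a given direction $e$, the function $u$ has locally bounded variation. Its one-sided limits there are the traces of $u$ at jump points, and equal $u^*$ elsewhere. The non-atomic parts of the derivatives along these lines integrate to $\tilde D_eu$ \cite[Thms.~3.107 and 3.108]{AFP00}.

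Let $h$ be a finite convex function on an open set. Then $\nabla h\in BV_{\rm loc}$. The set where $h$ is not differentiable is countably $\cH^{n-1}$-rectifiable, and the set where $\dim\partial h\geq2$ is $\cH^{n-1}$-null \cite{AAC92}. The subdifferential is continuous at points of differentiability. If $\partial h(b)$ is a segment $[p^-,p^+]$, then $\nabla h(x)\to p^\pm$ as $x\to b$ nontangentially in the half-space $\pm(x-b)\cdot(p^+-p^-)>0$ \cite[Thm.~24.6]{Roc70}. Up to an $\cH^{n-1}$-null set, these points $b$ form the jump set of $\nabla h$.

We also use a part of the chain rule of Ambrosio and Dal Maso \cite{AD90}. Let $u\in BV_{\rm loc}$ be vector valued, let $G$ be Lipschitz, and write $\tilde Du=A|\tilde Du|$. Then for $|\tilde Du|$-a.e.\ $x$, the restriction of $G$ to the affine space $u^*(x)+\operatorname{range}A(x)$ is differentiable at $u^*(x)$.

\subsection{Concave measures and transport}
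Let $\nu$ be a weak limit of normalized Lebesgue measures on convex bodies $C_m$ contained in a fixed compact set $D\subset\bbR^n$. By Borell's theorems \cite{Bor74,Bor75}, the support $C$ of $\nu$ is convex, of some dimension $k\leq n$, and
\begin{equation}\label{borell}
\nu=w\,\cH^k|_C,\qquad w=\text{const}\cdot u^{n-k},\qquad u\geq0\text{ concave on }C .
\end{equation}
Every limit of points $x_m\in C_m$ belongs to $C$. Indeed, by convexity a ball of small radius $r$ about $x_m$ contains at least the fraction $(r/\operatorname{diam}D)^n$ of $C_m$.

Let $a_0\,dx$ and $a_1\,dx$ be compactly supported measures on $\bbR^k$ of the same positive mass. The Brenier--McCann theorem \cite{Bre91,McC97} gives a convex function $\varphi$ such that $\nabla\varphi$ pushes the first measure to the second, and the gradient of its Legendre transform pushes the second to the first. The pointwise Hessians of these two functions are inverse to each other at corresponding points, and $a_1(\nabla\varphi)\det\nabla^2\varphi=a_0$, almost everywhere for $a_0\,dx$.

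Finally, let $\mu_0,\mu_1$ be probability measures on a compact convex set such that $\int\psi\,d\mu_0\leq\int\psi\,d\mu_1$ for all continuous convex $\psi$. By Strassen's theorem \cite{Str65}, there are random variables $Y_0,Y_1$ with these laws such that $\mathbb E[Y_1\,|\,Y_0]=Y_0$.

\section{A convex rearrangement}

Fix $E$ as in Theorem \ref{thm-rearrangement}. Let $D\Subset U$ be the convex hull of the support of $1_E\,dx$, and let $O$ be its interior. If $D\setminus E$ is null, the theorem holds with $K=D$. We assume from now on that it is not.

For a convex function $f:O\to\bbR$, put $F=\frac12|x|^2+f$ and
\[
J(f)=\int_EF_+\,d\mu+\int_{O\setminus E}F_-\,d\mu=\int_EF\,d\mu+\int_OF_-\,d\mu .
\]
Note that $f$ is bounded below, and that $\{F=0\}$ is null because $F$ is strictly convex.

\begin{lemma}\label{lem-min}
For each $m$, the functional $J$ has a minimizer $f_m$ among maxima of at most $m$ affine functions. A subsequence of $f_m$ converges locally uniformly in $O$ to a minimizer $f$ of $J$ among all convex functions.
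\end{lemma}

\begin{proof}
Consider a sequence of convex functions on which $J$ is bounded. If $x$ lies in a compact subset of $O$, then every half-space with $x$ on its boundary contains a part of $E$ whose measure is bounded below by a positive constant. On one such half-space $F\geq F(x)$. Hence the sequence is locally bounded above. By convexity, a subsequence either converges locally uniformly or tends to $-\infty$ everywhere in $O$. The latter is impossible since $O\setminus E$ has positive measure. By Fatou's lemma, $J$ is lower semicontinuous along the subsequence.

A locally uniform limit of maxima of at most $m$ affine functions has the same form, because the affine functions that are active on a given compact set have bounded coefficients. Thus $f_m$ exists. Every convex function is an increasing limit of finite maxima of affine functions, so $J(f_m)\to\inf J$. The lemma follows.
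\end{proof}

Fix this minimizer $f$ and define
\[
K=\{x\in O:F(x)<0\},\qquad \sigma=1_E-1_K .
\]

\begin{lemma}\label{lem-order}
The set $K$ satisfies \eqref{order}. Moreover, if $\Psi(p,x)$ is a bounded Borel function on $\bbR^n\times D$ which is convex in $x$, then
\begin{equation}\label{local-order}
\int_O\sigma(x)\,\Psi(\nabla f(x),x)\,d\mu\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $J(f+t\psi)$ at $t=0^+$, with $\psi$ convex and Lipschitz, and $J((1+t)f)$ at $t=0$. This gives
\[
\int\sigma\psi\,d\mu\geq0,\qquad \int\sigma f\,d\mu=0 .
\]
Then \eqref{order} follows by monotone convergence. In particular $\mu(K)=\mu(E)>0$.

Let $(Y_0,Y_1)$ be a Strassen coupling of the normalized measures $1_K\mu$ and $1_E\mu$. Almost surely $f$ is differentiable at $Y_0$ and at $Y_1$. The random variable $f(Y_1)-f(Y_0)-\nabla f(Y_0)\cdot(Y_1-Y_0)$ is nonnegative, and conditioning on $Y_0$ shows that its mean is zero. Hence it vanishes, and $\nabla f(Y_1)=\nabla f(Y_0)$ almost surely. Now \eqref{local-order} is Jensen's inequality conditioned on $Y_0$.
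\end{proof}

Extend $f$ to $D$ by lower semicontinuity, and by $+\infty$ outside $D$. Its Legendre transform $f^*$ is finite and Lipschitz on $\bbR^n$. For $p\in\bbR^n$ set
\[
\ell_p(x)=p\cdot x-f^*(p),\qquad \cF_p=\{f=\ell_p\}=\partial f^*(p),\qquad R(p)=\big(|p|^2+2f^*(p)\big)^{1/2}.
\]
Then
\begin{equation}\label{power}
F(x)\geq\tfrac12\big(|x+p|^2-R(p)^2\big),\quad\text{with equality exactly on }\cF_p .
\end{equation}
So $K$ lies in the closed ball $B_p$ with center $-p$ and radius $R(p)$. In particular $R$ is well defined and bounded below by a positive constant. The inclusion $K\subset B_p$ and the Lipschitz bound on $f^*$ also show that $R(p)-|p|$ is bounded.

\begin{lemma}[Localization]\label{lem-loc}
There is a finite measure $\fq$ on pairs $(\nu,p)$, where $\nu$ is a probability measure on $D$ and $p\in\bbR^n$, such that
\begin{equation}\label{disint}
\iint\phi(x,p)\,d\nu(x)\,d\fq=\int_O\phi(x,\nabla f(x))\,dx
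\end{equation}
for all bounded Borel $\phi$. For $\fq$-a.e.\ $(\nu,p)$ the following hold.
\begin{enumerate}
\item The measure $\nu$ has the form \eqref{borell}. Its support $C$ lies in $\cF_p$ and meets $\overline K$.
\item We have $1_K=1_{B_p}$ $\nu$-a.e.
\item We have $\int\sigma\,a\,y^{-n-1}d\nu=0$ for every affine function $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Lemma \ref{lem-min}, choose $f_m$ to have the least possible number of affine pieces. Let $C_i\subset D$ be its cells, $p_i$ its gradient on $C_i$, and $K_m=\{x\in O:F_m<0\}$. Adding $ta$ to the $i$th affine piece and differentiating $J$ at $t=0$, we get
\begin{equation}\label{balance}
\int_{C_i}(1_E-1_{K_m})\,a\,d\mu=0 .
\end{equation}

Each cell meets $K_m$ in positive measure. Otherwise, by \eqref{balance}, it meets $E$ in a null set too. Deleting the corresponding piece then leaves $F_m$ unchanged a.e.\ on $E$, and unchanged on $\overline{K_m}\cap O$. The set where the new function is negative is convex and avoids $\partial K_m\cap O$, so it is still $K_m$. Thus $J$ is unchanged, contrary to the choice of $f_m$.

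Let $\nu_i$ be normalized Lebesgue measure on $C_i$, and let $\fq_m=\sum_i|C_i|\,\delta_{(\nu_i,p_i)}$. Since $\nabla f_m\to\nabla f$ a.e., these measures are tight, and any weak limit $\fq$ satisfies \eqref{disint}. Hence, for a.e.\ $(\nu,p)$, we have $\nabla f=p$ and $F\neq0$ $\nu$-a.e. This gives $C\subset\cF_p$ and, by \eqref{power}, property (2). Limits of points of $K_m$ lie in $\overline K$ by convexity, so the rest of (1) follows from Section 2.3.

For (3), multiply \eqref{balance} by $\beta(\nu_i,p_i)$, where $\beta$ is bounded and continuous, and sum over $i$. We have $1_{K_m}\to1_K$ in $L^1$. Replacing $\sigma$ by a continuous function close to it in $L^1$ causes an error that is small uniformly in $m$, because $\int\nu\,d\fq_m$ is Lebesgue measure on $D$. We may therefore pass to the limit. As $\beta$ is arbitrary, (3) follows.
\end{proof}

The set $\Theta=\{p:\cF_p\cap\overline K\neq\emptyset\}$ is closed, and it contains $\nabla f(x)$ for a.e.\ $x\in O$ by Lemma \ref{lem-loc}. So it contains the gradient of $f$ at every point of differentiability, and both traces of $\nabla f$ at its jump points.

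\section{A transport inequality}

In this section $\nu$ is a probability measure of the form \eqref{borell} with support $C\subset D$. Let $A\subset C$ be a Borel set and $B\subset C$ a nonempty compact convex set such that
\begin{equation}\label{moments}
\int(1_A-1_B)\,a\,y^{-n-1}d\nu=0\quad\text{for all affine }a .
\end{equation}
Derivatives, interiors and boundaries are taken in the affine hull of $C$. For a Lipschitz function $\rho:C\to[0,1]$ put
\[
\cI(\rho)=\int y^{1-n}\max_{b\in B}\nabla\rho(x)\cdot(x-b)\,d\nu(x).
\]

\begin{lemma}\label{lem-transport}
The functional $\cI$ is bounded below by a constant depending only on $n$ and $D$. If $\rho_j\to1_A$ $\nu$-a.e., then
\begin{equation}\label{transport}
\liminf_{j\to\infty}\cI(\rho_j)\geq\int(1_B-1_A)\,y^{1-n}d\nu ,
\end{equation}
and the inequality is strict unless $1_A=1_B$ $\nu$-a.e.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. By \eqref{moments} with $a=y$, the measures $1_Ay^{-n}\nu$ and $1_By^{-n}\nu$ have the same mass. If it is positive, let $T=\nabla\varphi$ be the Brenier map from the first to the second. We take $\varphi$ to be the Legendre transform of a lower semicontinuous convex function $\psi$ equal to $+\infty$ outside $B$, so that $T$ takes values in $B$ wherever it is defined. If the mass is zero, let $T=\nabla\varphi$ be any constant map into $B$. Put
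\[
t=T_n/y,\qquad \Xi=y^{1-n}w\,(T-x).
\]

The singular part of $D^2\varphi$ is nonnegative. The concavity of $u$ gives $(T-x)\cdot\nabla\log w\geq(n-k)(u(T)/u-1)$. Hence, in the interior of $C$, we have $\dv\Xi\geq y^{1-n}Q\,\nu$ as measures, where
\[
Q=\tr\nabla^2\varphi+(n-k)\frac{u(T)}{u}-n-(n-1)(t-1).
\]
The function $Q$ is bounded below in terms of $n$ and $D$. Almost everywhere on $A$, the Jacobian equation reads $\det\nabla^2\varphi\cdot(u(T)/u)^{n-k}=t^n$. The arithmetic-geometric mean inequality for $n$ numbers gives
\begin{equation}\label{amgm}
Q\geq t-1\quad\text{on }A,\qquad\text{with equality only if }\nabla^2\varphi=t\,\Id .
\end{equation}

Let $d=\dist(\cdot,\partial C)$ and $\zeta_\delta=\min\{1,(d/\delta-1)_+\}$. Since $d$ is concave and $T\in C$, we have $\nabla\zeta_\delta\cdot(T-x)\geq-2$ on $\{\delta<d<2\delta\}$. Test $\dv\Xi$ with $\zeta_\delta\rho$ and let $\delta\to0$. This yields
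\[
\int y^{1-n}\nabla\rho\cdot(x-T)\,d\nu\geq\int y^{1-n}\rho\,Q\,d\nu .
\]
Therefore
\begin{equation}\label{I-lower}
\cI(\rho)\geq\int y^{1-n}\dist(T,\partial B)\,|\nabla\rho|\,d\nu+\int y^{1-n}\rho\,Q\,d\nu ,
\end{equation}
which proves the lower bound. Inequality \eqref{transport} follows from Fatou's lemma, \eqref{amgm} and
\[
\int_Ay^{1-n}(t-1)\,d\nu=\int_A(T_n-y)\,y^{-n}d\nu=\int(1_B-1_A)\,y^{1-n}d\nu .
\]

Suppose that equality holds in \eqref{transport} and that $\nu(B)>0$. Then $\nabla^2\varphi=t\,\Id$ a.e.\ on $A$, and the first integral in \eqref{I-lower} tends to zero along a subsequence of $\rho_j$. Since $t$ is bounded, $\nabla^2\psi\geq c\,\Id$ a.e.\ on $B$ for some $c>0$. So $\psi$ is uniformly convex and $T$ is Lipschitz.

The set $G=T^{-1}(\operatorname{int}B)=\partial\psi(\operatorname{int}B)$ is then open and contains almost all of $A$. It lies in $C$, because $\nabla\psi\in C$ a.e. It is connected, because $\partial\psi$ is upper semicontinuous with compact convex values on $\operatorname{int}B$. Along the subsequence, $\nabla\rho_j\to0$ in $L^1_{\rm loc}(G)$. Thus $1_A$ is constant on $G$, and $A=G$ a.e.

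It follows that $\nabla T=t\,\Id$ a.e.\ on $G$, and so $\nabla t=(t\nabla y-t\nabla y)/y=0$. Hence $t$ is constant and $T(x)=tx+x_0$ on $G$ for some $x_0\in\bbR^n$. Changing variables,
\[
\int_B(1,x)\,y^{-n-1}d\nu=\int_A\Big(\frac1t,\;x+\frac{x_0}t\Big)\,y^{-n-1}d\nu .
\]
By \eqref{moments}, $t=1$ and $x_0=0$. Thus $A=B$ a.e.
\end{proof}

\section{The interaction term}

Define on $O$ the vector field
\[
Z(x)=\frac{x+\nabla f(x)}{R(\nabla f(x))}.
\]
It is bounded and belongs to $BV_{\rm loc}(O)$. By \eqref{power}, $|Z|<1$ on $K$.

To deal with $\partial D$ we use the Lipschitz convex functions $h_\Lambda=\max_{|q|\leq\Lambda}\ell_q$ on $\bbR^n$. The sets $\partial h_\Lambda(x)$ and $\partial f(x)$ consist of the maximizers of the concave function $q\mapsto\ell_q(x)$ over $\{|q|\leq\Lambda\}$ and over $\bbR^n$, respectively. Hence
\begin{equation}\label{truncation}
\partial h_\Lambda(x)=\partial f(x)\cap\{|q|\leq\Lambda\}
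\end{equation}
whenever either side contains a point $q$ with $|q|<\Lambda$.

Let $b\in\partial D$ be a point with a unique outer normal $N$. If $\partial f(b)=\emptyset$, then $|\nabla f(x)|\to\infty$ as $x\to b$. Moreover $\nabla f/|\nabla f|\to N$, because $\nabla f(x)\cdot(x'-x)\leq f(x')-\inf f$ for all $x'\in O$. So $Z(x)\to N$ in this case. For $\cH^{n-1}$-almost every other $b$, Section \ref{ss-bv} and \eqref{truncation} show that $\partial f(b)$ is a ray $p^-+[0,\infty)N$, and that $\nabla f\to p^-$ nontangentially. Thus $Z$ has a nontangential limit $Z^-$ almost everywhere on $\partial D$. A superscript $-$ on $\partial D$ always denotes the inner trace.

\begin{lemma}\label{lem-interaction}
The distribution $\fm=\dv Z-\frac nR\,dx$ is a finite nonnegative measure on $O$, and
\begin{equation}\label{interaction}
\int_O\sigma^*y^{1-n}\,d\fm\geq0,\qquad \int_{\partial D}\sigma^-y^{1-n}(1-Z^-\cdot N)_+\,d\cH^{n-1}\geq0 .
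\end{equation}
\end{lemma}

We treat the diffuse part and the jump part of $D^2f$ separately. In both cases we apply \eqref{local-order} to second order difference quotients with a step proportional to $y$. This keeps them convex in $x$ and turns the weight $y^{-n-1}$ into $y^{1-n}$.

\begin{lemma}\label{lem-diffuse}
Let $M(p)$ be a bounded Borel field of positive semi-definite matrices with bounded support. Then
\[
\int_O\sigma^*y^{1-n}\tr\big(M(\nabla f)\,\tilde D^2f\big)\geq0 .
\]
\end{lemma}

\begin{proof}
It suffices to show that the image of $\sigma^*y^{1-n}\tilde D^2f$ under $\nabla f$ is a positive semi-definite matrix measure. So we may take $M=\phi(p)\,e\otimes e$, where $|e|=1$ and $\phi\geq0$ is continuous with compact support. Choose $\Lambda$ with $\supp\phi\subset\{|p|<\Lambda-1\}$, and write $h=h_\Lambda$. By \eqref{truncation} we may replace $f$ by $h$. For $0<\eta<1$ and $t>0$, apply \eqref{local-order} to
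\[
\Psi_t(p,x)=\frac{2\phi(p)}{t^2}\max_{|q-p|\leq\eta}(\ell_q-\ell_p)(x+tye).
\]

Fix a generic line parallel to $e$, ordered by $e$, and let $\gamma$ be the second derivative of $h$ along it. For $x$ on the line with $p=\nabla h(x)\in\supp\phi$, put
\[
G_t(x)=(h-\ell_p)(x+tye)=\int_{b>x}(ty-|b-x|)_+\,d\gamma(b).
\]
Then $\Psi_t=2t^{-2}\phi\,\theta_tG_t$ with $0\leq\theta_t\leq1$. We can take $\theta_t=1$ if $\partial h(x+tye)$ contains a point within distance $\eta$ of $p$. Also $\theta_tG_t\leq\eta ty$, since $\ell_q(x)\leq\ell_p(x)$. By Fubini's theorem, the integral of $\sigma\Psi_t\,y^{-n-1}$ over the line equals $\int k_t\,d\gamma$, where
\[
k_t(b)=\frac2{t^2}\int_{x<b}\sigma\,\phi\,\theta_t\,(ty-|b-x|)_+\,y^{-n-1}\,d\cH^1(x).
\]
For small $t$ these functions are uniformly bounded and supported in a fixed bounded set.

At all but countably many $b$, the function $h$ is differentiable and the left limit of $\sigma$ is $\sigma^*(b)$. There $k_t(b)\to\sigma^*\phi(\nabla h)\,y^{1-n}$, evaluated at $b$. At an atom $b$ of mass $\alpha$ we have $\alpha\theta_t(ty-|b-x|)_+\leq\theta_tG_t\leq\eta ty$, so $\alpha|k_t(b)|\leq C\min\{\alpha,\eta\}$. Integrate over the lines and let $t\to0$. We obtain
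\[
0\leq\int\sigma^*\phi(\nabla h)\,y^{1-n}\,d\tilde D_{ee}h+C\int_{e^\perp}\sum\min\{\alpha,\eta\},
\]
where the sum runs over the atoms in a fixed bounded set. The last term tends to zero with $\eta$, by dominated convergence.
\end{proof}

Let $\cJ_\Lambda$ be the set of triples $(b,p^-,p^+)$ such that $\partial h_\Lambda(b)=[p^-,p^+]$, $p^-\neq p^+$ and $|p^-|<\Lambda$. Then $b\in D$ by \eqref{truncation}. We equip $\cJ_\Lambda$ with the measure $d\cH^{n-1}(b)$, so a jump point may be counted with both orientations. Let $\sigma^-$ be the trace of $\sigma$ at $b$ from the side on which $\nabla h_\Lambda\to p^-$.

\begin{lemma}\label{lem-jump}
If $\kappa(p^-,p^+)\geq0$ is a Borel function which is integrable on $\cJ_\Lambda$, then
\[
\int_{\cJ_\Lambda}\sigma^-y^{1-n}\kappa(p^-,p^+)\,d\cH^{n-1}\geq0 .
\]
\end{lemma}

\begin{proof}
Write $h=h_\Lambda$. Call $q$ \emph{extreme} if it is an extreme point of $\partial h(x)$ for some $x$. Such a $q$ is an extreme point of every $\partial h(b)$ that contains it. Indeed, if $q=(q_1+q_2)/2$ with $q_1,q_2\in\partial h(b)$, then $\ell_q=(\ell_{q_1}+\ell_{q_2})/2$, and so $q_1,q_2\in\partial h(x)$.

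Let $S$ be a nonempty compact set of extreme points, and let $\phi\geq0$ be continuous with compact support in $\{|p|<\Lambda\}$. Assume that $(q-p)\cdot e\geq c>0$ for some unit vector $e$ and all $q\in S$, $p\in\supp\phi$. Apply \eqref{local-order} to
\[
\Psi_t(p,x)=\frac{2\phi(p)}{t^2}\Big(\max_{q\in S}\ell_q(x)-\ell_p(x)+ty\Big)_+ .
\]
The function $L=\max_S\ell_q-\max_{\supp\phi}\ell_p$ increases at a rate at least $c$ in the direction $e$. So it has exactly one zero $b$ on each line parallel to $e$. Where $\phi(\nabla h)\neq0$, we have $L\leq0$ and $\Psi_t=2t^{-2}\phi\,(L+ty)_+$. Thus on each line $\Psi_t$ is $O(1/t)$, and it is supported in an interval of length $O(t)$ to the left of $b$.

On a generic line, $\dim\partial h(b)\leq1$ and $\nabla h$ has a left limit $p^-$ at $b$. If $\phi(p^-)=0$, the integral of $\sigma\Psi_t\,y^{-n-1}$ over the line tends to zero. If $\phi(p^-)\neq0$, then $L(b)=0$ gives a point $p^+\in S\cap\partial h(b)$. As $p^+$ is extreme, $\partial h(b)=[p^-,p^+]$, and $p^+$ is the only point of $S$ in this segment. Hence
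\[
L(b-se)=-s\,(p^+-p^-)\cdot e+o(s)\quad\text{as }s\to0^+,
\]
and the line integral tends to $\sigma^-y^{1-n}\phi(p^-)/\big((p^+-p^-)\cdot e\big)$. Conversely, $L(b)=0$ for every triple in $\cJ_\Lambda$ with $\phi(p^-)\neq0$ and $p^+\in S$. The normal to the jump set is parallel to $p^+-p^-$. So integration over the lines gives
\[
\int_{\cJ_\Lambda}\sigma^-y^{1-n}\,\frac{\phi(p^-)\,1_S(p^+)}{|p^+-p^-|}\,d\cH^{n-1}\geq0 .
\]

Consider the image of $\sigma^-y^{1-n}|p^+-p^-|^{-1}\cH^{n-1}$ under $(p^-,p^+)$. It is a signed Radon measure on $\{|p^-|<\Lambda,\ p^-\neq p^+\}$, concentrated on pairs with $p^+$ extreme. By the last inequality and inner regularity, it is nonnegative on all sufficiently small Borel rectangles. Hence it is nonnegative, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-interaction}]
Write $p=\nabla f$. Since $R^2=|x+p|^2-2F$, the chain rule gives $\tilde DR=\tilde D^2f\,Z$. So the diffuse part of $\fm$ is
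\[
\frac1R\tr\big((\Id-Z\otimes Z)\,\tilde D^2f\big).
\]
Apply the Ambrosio--Dal Maso theorem to $f^*$ and $p$. For $|\tilde D^2f|$-a.e.\ $x$, all points of $\partial f^*(p)=\cF_p$, among them $x$, have the same projection onto the range of the density of $\tilde D^2f$. In the formula above we may therefore replace $Z$ by $Z_0(p)=(x_p+p)/R(p)$, where $x_p$ is the point of $\cF_p$ nearest to $-p$. Since $p\in\Theta$, the set $\cF_p$ meets $B_p$, and so $|Z_0|\leq1$. Thus the diffuse part of $\fm$ equals
\begin{equation}\label{m-diffuse}
\tr\big(M(\nabla f)\,\tilde D^2f\big),\qquad M(p)=\frac{1_\Theta(p)}{R(p)}\big(\Id-Z_0(p)\otimes Z_0(p)\big)\geq0 .
\end{equation}

For $p^-\neq p^+$, let $\Pi$ be the hyperplane $\{\ell_{p^-}=\ell_{p^+}\}$, with normal $N=(p^+-p^-)/|p^+-p^-|$. The numbers $a^\pm=(x+p^\pm)\cdot N$ do not depend on $x\in\Pi$, and $a^+>a^-$. The jump part of $\fm$ has density
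\[
\kappa(p^-,p^+)=\frac{a^+}{R(p^+)}-\frac{a^-}{R(p^-)},
\]
which is symmetric in its arguments. Let $p^\pm\in\Theta$. The sets $\cF_{p^\pm}$ lie in opposite closed half-spaces bounded by $\Pi$, and both meet $\overline K$. So $\Pi$ meets $\overline K$. The balls $B_{p^\pm}$ therefore cut $\Pi$ in a common disc, of some radius $r\geq0$, and $R(p^\pm)^2=(a^\pm)^2+r^2$. Since $a/\sqrt{a^2+r^2}$ is nondecreasing in $a$, we get $\kappa\geq0$.

Hence $\fm\geq0$. Let $\zeta_\delta$ be the cutoff of Section 4 for the set $D$. As $Z$ is bounded, $\int\zeta_\delta\,d(\dv Z)=-\int Z\cdot\nabla\zeta_\delta\,dx$ stays bounded as $\delta\to0$. So $\fm$ is finite.

Apply Lemma \ref{lem-diffuse} to $M\,1_{\{|p|<\Lambda\}}$. Apply Lemma \ref{lem-jump} to $\kappa$, restricted to pairs $p^\pm\in\Theta$ with $|p^\pm|<\Lambda$. The corresponding jump points lie in $O$ and occur with both orientations, so the traces of $\sigma$ add up to $2\sigma^*$. Letting $\Lambda\to\infty$ gives the first inequality in \eqref{interaction}.

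For the second, apply Lemma \ref{lem-jump} to the function
\[
1_{\{\Pi\cap O=\emptyset\}}\,\big(1-a^-/R(p^-)\big)_+ .
\]
Up to a null set, the triples with $\Pi\cap O=\emptyset$ correspond bijectively to the points $b\in\partial D$ at which $\partial f(b)$ is a ray with vertex $p^-$, $|p^-|<\Lambda$. At such points $a^-/R(p^-)=Z^-\cdot N$. Where $\partial f(b)=\emptyset$ we have $1-Z^-\cdot N=0$. Letting $\Lambda\to\infty$ completes the proof.
\end{proof}

\section{Full rank theorem}

We pass from weak to strict h-convexity by the constant rank method of Caffarelli and Friedman \cite{CF85}. Hu, Li and Xu \cite{HLX24} proved a full rank theorem of this kind for the horospherical Christoffel--Minkowski problem. For the mean curvature equation the argument is short. In this section $\nabla$ and $\Delta$ refer to the induced metric of a hypersurface.

\begin{theorem}\label{thm-rank}
Let $\Sigma$ be the smooth boundary of a compact h-convex body in $\bbH^n$. Suppose that its mean curvature is $H=\lambda-g$, where $g$ is smooth and satisfies \eqref{hconvex}. Then all principal curvatures of $\Sigma$ are greater than $1$.
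\end{theorem}

\begin{proof}
Let $\mathcal W$ be the Weingarten map for the outer normal $N$, and let $S=\mathcal W-\Id\geq0$. Simons' identity in $\bbH^n$ reads
\[
\Delta\mathcal W=\nabla^2H+H\mathcal W^2-|\mathcal W|^2\mathcal W-(n-1)\mathcal W+H\,\Id .
\]
Here $\nabla^2H=-\bar\nabla^2g|_{T\Sigma}+g_N\mathcal W$, where $g_N$ is the normal derivative. Using $|S|^2=|\mathcal W|^2-2H+n-1$, we obtain
\begin{equation}\label{simons}
\Delta S=-\big(\bar\nabla^2g|_{T\Sigma}-g_N\Id\big)-|S|^2\Id+HS^2+(g_N-|S|^2)S .
\end{equation}
The first bracket is nonnegative by \eqref{hconvex}.

Suppose that $S$ has a unit null vector $\xi$ at a point $x$. Then $(\Delta S)(\xi,\xi)\geq0$, and \eqref{simons} forces $S(x)=0$. The trace of \eqref{simons} gives $\Delta\tr S\leq C\tr S$ on $\Sigma$. By the strong maximum principle, $S\equiv0$. This is impossible at a point where $\Sigma$ touches an enclosing geodesic sphere.
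\end{proof}

\section{Proofs of Theorems \ref{thm-drop}, \ref{thm-container} and \ref{thm-rearrangement}}

\begin{proof}[Proof of Theorem \ref{thm-rearrangement}]
By Lemma \ref{lem-order}, only the statement about perimeters remains. Integrals over $\partial D$ below are taken with respect to $\cH^{n-1}$. Let $X=y^{1-n}Z$ and $p=\nabla f$. Then
\begin{equation}\label{divX}
\dv X=y^{1-n}\fm+\frac{y^{1-n}}R\,dx-(n-1)\frac{p_n}R\,y\,d\mu .
\end{equation}
This is a finite measure on $O$. The last term integrates to zero against $\sigma$, by \eqref{local-order} with $\Psi=\pm\,y\,p_n/R(p)$.

\smallskip
\emph{Step 1. The perimeter of $K$.} Let $b\in\partial K\cap O$ and $q\in\partial f(b)$. Then $b\in\partial B_q$ and $K\subset B_q$, so $(b+q)/R(q)$ is an outer unit normal of $K$ at $b$. Hence, at almost every such $b$, the field $Z$ is continuous and equals the normal of $K$. In particular $\dv X$ does not charge $\partial K\cap O$. The divergence theorem gives
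\begin{equation}\label{PK}
P(K)=\int_O1_K^*\,d(\dv X)+\int_{\partial D}1_K^-\,y^{1-n}(1-Z^-\cdot N).
\end{equation}

\smallskip
\emph{Step 2. Approximation of $E$.} On $\partial D$ put $\tau=1_E^-\,1_{\{Z^-\cdot N\leq1\}}$. We claim that there are Lipschitz functions $\rho_j:D\to[0,1]$ such that $\rho_j\to1_E$ a.e., $\rho_j\to1_E^*$ in $L^1(\fm)$, $\rho_j\to\tau$ in $L^1(\partial D)$, and
\begin{equation}\label{approx}
\limsup_{j\to\infty}\int_Oy^{1-n}|\nabla\rho_j|\,dx\leq P(E)-\int_{\partial D}\tau\,y^{1-n}.
\end{equation}

To construct them, extend $1_E|_O$ to a $BV$ function with values in $[0,1]$ whose derivative does not charge $\partial D$ \cite[Prop.~3.21]{AFP00}. Mollify it at scale $\varepsilon$, and multiply by $\beta+(1-\beta)\zeta_\delta$, where $\beta:D\to[0,1]$ is smooth. Let $\varepsilon\to0$ and then $\delta\to0$. The resulting functions converge to $1_E^*$ $\cH^{n-1}$-a.e.\ in $O$, hence $\fm$-a.e., and to $\beta1_E^-$ on $\partial D$. The upper limit of their weighted total variations in $O$ is at most
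\[
P(E;O)+\int_{\partial D}(1-\beta)\,1_E^-\,y^{1-n}=P(E)-\int_{\partial D}\beta\,1_E^-\,y^{1-n}.
\]
Now let $\beta\to1_{\{Z^-\cdot N\leq1\}}$ in $L^1(\partial D)$ and take a diagonal sequence.

\smallskip
\emph{Step 3. The perimeter of $E$.} By the divergence theorem,
\begin{equation}\label{green}
-\int_OX\cdot\nabla\rho_j\,dx\longrightarrow\int_O1_E^*\,d(\dv X)-\int_{\partial D}\tau\,y^{1-n}Z^-\cdot N .
\end{equation}
For every vector $\xi$ we have
\[
|\xi|+Z\cdot\xi=\frac1{R(p)}\max_{b\in B_p}\xi\cdot(x-b).
\]
For $\fq$-a.e.\ pair $(\nu,p)$ in Lemma \ref{lem-loc}, the sets $A=E\cap C$ and $B=B_p\cap C$ satisfy the hypotheses of Section 4. Moreover, $\nu$-a.e., the $\rho_j$ are differentiable and converge to $1_A$. Hence
\[
\int y^{1-n}\big(|\nabla\rho_j|+Z\cdot\nabla\rho_j\big)\,d\nu\geq\frac{\cI(\rho_j)}{R(p)} .
\]
The right side is uniformly bounded below. By \eqref{disint}, Fatou's lemma and Lemma \ref{lem-transport},
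\begin{equation}\label{fatou}
\liminf_{j\to\infty}\int_Oy^{1-n}\big(|\nabla\rho_j|+Z\cdot\nabla\rho_j\big)\,dx\geq-\int_O\sigma\,\frac{y^{1-n}}R\,dx ,
\end{equation}
and the inequality is strict unless $\sigma=0$ a.e. Combining \eqref{approx}, \eqref{green} and \eqref{fatou}, we get
\begin{equation}\label{PE}
P(E)\geq\int_O1_E^*\,d(\dv X)-\int_O\sigma\,\frac{y^{1-n}}R\,dx+\int_{\partial D}1_E^-\,y^{1-n}(1-Z^-\cdot N)_+ .
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} Since $|Z|<1$ on $K$, we may replace $1-Z^-\cdot N$ by its positive part in \eqref{PK}. Subtract \eqref{PK} from \eqref{PE} and use \eqref{divX}:
\[
P(E)-P(K)\geq\int_O\sigma^*y^{1-n}\,d\fm+\int_{\partial D}\sigma^-y^{1-n}(1-Z^-\cdot N)_+ .
\]
The right side is nonnegative by Lemma \ref{lem-interaction}. By Step 3, the inequality is strict unless $E=K$ up to a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-drop}]
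Let $E$ be a minimizer. We first show that it is bounded, up to a null set. The set $\Omega=\{g<\infty\}$ is convex in every model and contains almost all of $E$.

Suppose that $V(\Omega\setminus E)=0$. Then $\Omega$ is bounded. Otherwise, in a suitable model, it would contain an open truncated cone with vertex on $\{y=0\}$, and such a cone has infinite volume.

Suppose that $V(\Omega\setminus E)>0$. Then $E$ has positive perimeter in some ball compactly contained in the interior of $\Omega$, and $g$ is Lipschitz on this ball. A deformation supported there changes the volume of $E$ by any small amount $s$, at an energy cost at most $C|s|$ (see \cite[Lem.~17.21]{Mag12}). Let $\mathcal B_r$ be the geodesic balls about a fixed point, and let $m(r)=V(E\setminus\mathcal B_r)$. Compare $E$ with $E\cap\mathcal B_r$, restoring the volume in this way. Since $g\geq0$, the isoperimetric inequality gives
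\[
c\,m^{\frac{n-1}n}\leq P(E\setminus\mathcal B_r)\leq-2m'+Cm
\]
for a.e.\ large $r$. As $m\to0$, it follows that $m(r)=0$ for some finite $r$.

Now fix any half-space model and let $K$ be given by Theorem \ref{thm-rearrangement}. By \eqref{order} with $\psi=\pm y$ and $\psi=yg$,
\[
V(K)=v,\qquad \int_Kg\,dV\leq\int_Eg\,dV .
\]
Minimality forces $P(K)=P(E)$, so $E=K$ up to a null set. Thus the support of $1_E\,dV$ is a compact body that agrees with $E$ a.e.\ and is convex in every model. By Lemma \ref{lem-hconvex}, it is h-convex.

Let $g$ be finite and smooth. Then $E$ is an almost minimizer of perimeter, and its tangent cones are perimeter minimizing. They are convex, hence contained in half-spaces, hence equal to half-spaces \cite[Thm.~15.5]{Giu84}. By the regularity theory for almost minimizers \cite[Part~III]{Mag12} and Schauder estimates, $\partial E$ is smooth and satisfies $H=\lambda-g$. Theorem \ref{thm-rank} completes the proof.
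\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-container}]
Let $g=0$ on $\Omega$ and $g=+\infty$ elsewhere. This function is h-convex by Lemma \ref{lem-hconvex}, so the first statement follows from Theorem \ref{thm-drop}.

For the second, let $\Omega$ be the h-convex hull of $E$. It is compact because geodesic balls are h-convex. A minimizer of volume $V(E)$ in $\Omega$ exists, and it is h-convex. The set $E$ is a competitor but not a minimizer, so its perimeter is strictly larger.
\end{proof}

\end{document}
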